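\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[bookmarks=false]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{step}{Step}

\title[Abundance for numerically trivial canonical divisors via heights]
{A short proof of abundance for \\
numerically trivial canonical divisors \\
in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Using heights over finitely generated fields, we give a short proof of
Ejiri's abundance theorem for numerically trivial log canonical divisors in
positive characteristic. The proof needs no hypothesis on the fibers of the
Albanese morphism, and it works for sharply $F$-pure pairs.
\end{abstract}

\maketitle

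\section{Introduction} \label{section:intro}

For a pair with numerically trivial log canonical divisor, the abundance
conjecture asserts that this divisor is $\mathbb Q$-linearly trivial.
In characteristic zero, this is a theorem of Kawamata~\cite{Kaw85} for
canonical singularities, of Nakayama~\cite{Nak04} for klt pairs, and of
Campana--Koziarz--P\u aun~\cite{CKP12}, Gongyo~\cite{Gon13} and
Kawamata~\cite{Kaw13} for lc pairs.

In characteristic $p>0$, Ejiri~\cite[Theorem~1.1]{Eji21} proved it for
strongly $F$-regular pairs of index prime to $p$, provided that the pair
induced on the geometric generic fiber of the Albanese morphism $X\to A$ is
also strongly $F$-regular. His proof relies on the flatness and isotriviality
theorems of Patakfalvi--Zdanowicz~\cite{PZ19}, a weak positivity theorem, and
the structure of numerically flat vector bundles on abelian varieties.
Fan and Zhang~\cite[Theorem~1.1]{FZ26} recently removed the hypothesis on the
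fiber, as part of a splitting theorem for strongly $F$-regular pairs. They
apply the numerical flatness theorem \cite[Theorem~4.2]{Eji23} to the
projection $X\times\widehat A\to\widehat A$, construct from it a family of
automorphisms of $X$, and finish with a counting argument on homogeneous
vector bundles like that of \cite{Eji21}.

The purpose of this paper is to prove the following theorem without any of
these tools.

\begin{thm} \label{thm:main}
Let $k$ be an algebraically closed field of characteristic $p>0$, and let
$(X,\Delta)$ be a sharply $F$-pure pair, where $X$ is a normal projective
variety over $k$ and $\Delta$ is an effective $\mathbb Q$-Weil divisor.
If $m(K_X+\Delta)$ is a numerically trivial Cartier divisor for some integer
$m>0$ prime to $p$, then $K_X+\Delta\sim_{\mathbb Q}0$.
\end{thm}

Strongly $F$-regular pairs are sharply $F$-pure by definition
(Definition~\ref{defn:F}), so Theorem~\ref{thm:main} contains
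\cite[Theorem~1.1]{Eji21}. Sharp $F$-purity is the counterpart of log
canonicity, and to our knowledge the theorem is new in this generality.
We do not recover the splitting results of \cite{FZ26}.

Let us outline the argument when $X$ is smooth and $\Delta=0$.
Put $M:=(p-1)K_X$. We descend $X$ to a variety $V$ over a finitely generated
field $K$, and view $V$ as the generic fiber of a family $Y\to S$, with $S$
projective over $\mathbb F_p$. Take a sufficiently ample divisor $H$ on $V$
and put $W_n:=H^0(V,H+nM)$. The trace $\psi$ of the Frobenius morphism
satisfies
$$
W_n=\psi\bigl(W_n^{\,p-1}\cdot W_{n-1}\bigr).
$$
Let $a_n$ be the order of the poles, along an ample divisor of $S$, that
sections on $Y$ must be allowed in order to span $W_n$. Since $\psi$ divides
pole orders by $p$, we get $pa_n\le (p-1)a_n+a_{n-1}+O(1)$, so $a_n$ grows at
most linearly. It follows that the height function of $M$ is bounded below.
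By the bilinearity of the N\'eron--Tate pairing, a numerically trivial divisor
with this property is torsion.

Several ingredients come from earlier work. Composing the trace with
multiplication maps is a device of \cite[\S 4]{Eji21}, which builds on
\cite{EZ18}. The lower bound for the height is a form of the semi-positivity
of relative canonical divisors studied by Patakfalvi~\cite{Pat14}, and arguing
with a minimal twist goes back to Viehweg~\cite{Vie83} (see also \cite{PS14}).
That maps like $\psi$ contract degrees was exploited by Anderson~\cite{And00}.
The last step adapts the proof that, over a number field, a divisor with
bounded height is torsion (see \cite{Ser89} and \cite[\S 3]{Lee10}).
Our contribution is to apply semi-positivity over the field of definition of
$X$, rather than over an abelian variety, and to read the result as a
statement about heights.

\section{Preliminaries} \label{section:preliminaries}

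\subsection{Notation and conventions}
A \textit{variety} over a field is an integral separated scheme of finite
type. We write $F^e$ for the $e$-th iterate of the absolute Frobenius
morphism. It is finite for every variety that occurs below, since our ground
fields are perfect or finitely generated over $\mathbb F_p$.
For a Cartier divisor $D$ on a variety $T$, we regard $\mathcal O_T(D)$ as a
sheaf of rational functions, and we abbreviate $H^0(T,\mathcal O_T(D))$ to
$H^0(T,D)$. Thus a morphism $F^e_*\mathcal O_T(D)\to\mathcal O_T$ is given by
an additive endomorphism $\psi$ of the function field with
$\psi(g^{p^e}u)=g\psi(u)$. Its twists by Cartier divisors are given by the
same endomorphism, and we denote them by the same letter.

\subsection{Heights over finitely generated fields} \label{subsection:heights}
We recall the classical facts on heights that we need.
Let $K$ be a finitely generated extension of $\mathbb F_p$ of transcendence
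degree $d\ge1$. Fix a normal projective variety $S$ over $\mathbb F_p$ with
function field $K$, and an effective very ample divisor $E$ on $S$.
Put $\delta:=(E^d)$.

Let $V$ be a projective variety over $K$. A \textit{model} of $V$ is an
integral projective $S$-scheme $Y$ with generic fiber $V$. The pullback of $E$
to $Y$ is again denoted by $E$; it is disjoint from $V$. Any finitely many
Cartier divisors on $V$ extend to Cartier divisors on some model: write them
as differences of very ample divisors, and take the closure of $V$ in the
corresponding product of projective spaces over $S$.

\begin{lem} \label{lem:extend}
Let $\mathcal G$ be a coherent sheaf on a model $Y$ of $V$, and let
$u_1,\ldots,u_s\in H^0(V,\mathcal G|_V)$. Then there are $\gamma\in K^\times$
and $c\in\mathbb Z_{\ge0}$ such that every $\gamma u_j$ extends to a global
section of $\mathcal G(cE)$.
\end{lem}

\begin{proof}
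The scheme $S\setminus E$ is affine with function field $K$. Clearing
denominators, we may assume that the $u_j$ extend to $Y\setminus E$.
Now apply \cite[II, Lemma~5.14]{Har77}.
\end{proof}

\begin{defn}
Let $D$ be a Cartier divisor on a model $Y$ of $V$. For
$x\in V(\overline K)$, let $Z_x\subseteq Y$ be the closure of the image of
$x$, with its reduced structure. The \textit{height} of $x$ with respect to
$D$ is
$$
h_D(x):=\frac{(D\cdot E^{d-1}\cdot Z_x)}{[K(x):K]}.
$$
\end{defn}

The function $h_D$ is additive in $D$, and $h_E$ is the constant $\delta$.
Since $E$ is nef,
\begin{equation} \label{eq:positive}
h_D(x)\ge0
\quad\text{if some global section of $\mathcal O_Y(D)$ does not vanish at $x$.}
\end{equation}

\begin{thm}[Weil, N\'eron, Tate] \label{thm:height}
With the notation above, the following hold.
\begin{enumerate}
\item[\rm (1)] Up to a bounded function, $h_D$ depends only on the linear
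equivalence class of $D|_V$. For a morphism $g:V'\to V$ of projective
$K$-varieties, we have $h_{g^*D}=h_D\circ g+O(1)$.
\item[\rm (2)] Let $\Theta$ be a symmetric ample divisor on an abelian variety
$A$ over $K$. Then there is a symmetric bilinear form
$\langle\ ,\ \rangle:A(\overline K)\times A(\overline K)\to\mathbb R$ such
that $h_\Theta(a)=\langle a,a\rangle+O(1)$.
\item[\rm (3)] If $b\in A(K)$ and $\langle b,b\rangle=0$, then $b$ is a
torsion point.
\end{enumerate}
\end{thm}

\begin{proof}
These are textbook results; see \cite[Chapters~3--6]{Lan83} or
\cite[\S\S 8--10]{Con06}. For (1), by taking closures of graphs and using the
projection formula, one reduces to showing that $h_D$ is bounded if
$D|_V\sim0$. This follows from \eqref{eq:positive} and Lemma~\ref{lem:extend},
applied to trivializing sections of $\mathcal O_V(\pm D)$.
Statement (2) is in \cite[Chapter~5, \S 3]{Lan83}. In (3), the multiples of
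$b$ have bounded height. Since the constant field of $K$ is finite, $A(K)$ has
only finitely many points of bounded height, so $b$ is torsion
(see \cite[Chapter~6, \S 5]{Lan83}).
\end{proof}

\section{Trace maps of sharply $F$-pure pairs} \label{section:trace}

This section extracts from sharp $F$-purity the only consequence that we use:
a surjective trace map over a finitely generated field.

\begin{defn}[\textup{cf.\ \cite[Definition~3.1]{SS10}}] \label{defn:F}
Let $\Delta$ be an effective $\mathbb Q$-Weil divisor on a normal variety $X$.
For an affine open subset $U$ and an effective divisor $D$ on $U$, consider
the natural morphisms
$$
\mathcal O_U\to F^e_*\mathcal O_U(\lceil(p^e-1)\Delta+D\rceil),\qquad e>0.
$$
The pair $(X,\Delta)$ is \textit{strongly $F$-regular} if $X$ is covered by
affine open subsets $U$ such that, for each $D$, one of these morphisms
splits. It is \textit{sharply $F$-pure} if this is required only for $D=0$.
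\end{defn}

\begin{prop} \label{prop:trace}
Let $(X,\Delta)$ be as in Theorem~\ref{thm:main}. Then there is a power
$q=p^e>1$ such that $M:=(q-1)(K_X+\Delta)$ is Cartier and the following holds.
For every sufficiently large finitely generated subfield $K\subseteq k$, if we
write $X=V\times_Kk$ and descend $M$ to $V$, then there is a surjective
morphism of $\mathcal O_V$-modules
$$
\psi:F^e_*\mathcal O_V(-M)\to\mathcal O_V.
$$
\end{prop}

\begin{proof}
We first recall the standard construction over $k$. If the morphism in
Definition~\ref{defn:F} with $D=0$ splits for $e$, then iterating the
retraction shows that it splits for all multiples of $e$. So we can choose $e$
with $m\mid p^e-1$ such that
$\mathcal O_X\to F^e_*\mathcal O_X((q-1)\Delta)$ splits locally on $X$.
Its dual is then surjective, and by duality for $F^e$ it has the form
$$
\varphi:F^e_*\mathcal O_X(-M)\cong
\mathcal Hom\bigl(F^e_*\mathcal O_X((q-1)\Delta),\mathcal O_X\bigr)
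\to\mathcal O_X.
$$
Choose a finite affine open cover $\{U_i\}$ of $X$ and sections
$u_i\in H^0(U_i,-M)$ with $\varphi(u_i)=1$.

Let $K$ be so large that $X$, $M$, the $U_i$ and the $u_i$ are defined over
$K$, and pick a $K$-linear map $\lambda:k\to K$ with $\lambda(1)=1$.
For an affine open subset $U\subseteq V$ and $u\in H^0(U,-M)$, we have
$\varphi(u\otimes1)\in\mathcal O_V(U)\otimes_Kk$, and we set
$$
\psi(u):=(\mathrm{id}\otimes\lambda)\bigl(\varphi(u\otimes1)\bigr)
\in\mathcal O_V(U).
$$
This map is additive, commutes with restrictions, and satisfies
$\psi(g^qu)=g\psi(u)$ for $g\in\mathcal O_V(U)$. The resulting morphism is
surjective, because $\psi(u_i)=1$.
\end{proof}

\section{Proof of the main theorem} \label{section:proof}

We begin with a routine consequence of Fujita's vanishing theorem
(compare \cite[Corollary~2.23]{Pat14}).

\begin{lem} \label{lem:surjective}
Let $V$ be a projective variety over a finitely generated field $K$ of
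characteristic $p$, and let $M$ be a numerically trivial Cartier divisor on
$V$. Let $\psi:F^e_*\mathcal O_V(-M)\to\mathcal O_V$ be a surjective morphism,
where $q=p^e>1$. Then there is a Cartier divisor $H$ such that, with
$D_n:=H+nM$ and $W_n:=H^0(V,D_n)$, the following hold for all
$n\in\mathbb Z$:
\begin{enumerate}
\item[\rm (1)] the map $\psi:H^0(V,qD_n-M)\to W_n$ is surjective;
\item[\rm (2)] the multiplication map
$W_n^{\otimes(q-1)}\otimes_KW_{n-1}\to H^0(V,qD_n-M)$ is surjective;
\item[\rm (3)] the linear system $|D_n|$ is base point free.
\end{enumerate}
\end{lem}

\begin{proof}
Fujita's theorem \cite[Theorem~1.5]{Kee03} says that, for a coherent sheaf
$\mathcal G$ and an ample divisor $B$ on a projective scheme over a field,
there is an $l_0$ such that $H^1(\mathcal G(lB+N))=0$ for all $l\ge l_0$ and
all nef Cartier divisors $N$.

Let $H$ be a large multiple of a very ample divisor on $V$. Applying the
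theorem to $\mathrm{Ker}\,\psi$, we get (1). Applying it to the ideal sheaf of
the diagonal copy of $V$ in the $q$-fold product $V\times_K\cdots\times_KV$,
with $N=\sum_in_i\,\mathrm{pr}_i^*M$, and using the K\"unneth formula, we see
that
$$
W_{n_1}\otimes_K\cdots\otimes_KW_{n_q}\to H^0(V,D_{n_1}+\cdots+D_{n_q})
$$
is surjective for all $(n_1,\ldots,n_q)\in\mathbb Z^q$. The choice
$(n,\ldots,n,n-1)$ gives (2). The choice $(n,-n,0,\ldots,0)$ shows that a base
point of $|D_n|$ would be a base point of $|qH|$, which gives (3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $q=p^e$ and $M=(q-1)(K_X+\Delta)$ be as in Proposition~\ref{prop:trace}.
We have to show that $M\sim_{\mathbb Q}0$.

\begin{step} \label{step:field}
We choose the field of definition. Let $\alpha:X\to A$ be the Albanese
morphism, normalized so that $0\in\alpha(X)$, and let $\Theta$ be a symmetric
ample divisor on $A$. Since $\alpha(X)$ generates $A$, there is an $l>0$ such
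that
\begin{equation} \label{eq:sum}
\underbrace{\alpha(X)+\cdots+\alpha(X)}_{l}=A.
\end{equation}
A positive multiple of $M$ is algebraically trivial, and hence is the pullback
of an element of $\mathrm{Pic}^0(A)$
\cite[Theorem~9.6.3 and Remark~9.5.25]{Kle05}. Moreover, if $t_b$ denotes the
translation by $b$, then $b\mapsto t_b^*\Theta-\Theta$ is a surjective
homomorphism $A(k)\to\mathrm{Pic}^0(A)$ \cite[\S 8, Theorem~1]{Mum70}.
So there are $r\in\mathbb Z_{>0}$ and $b\in A(k)$ with
\begin{equation} \label{eq:b}
rM\sim\alpha^*(t_b^*\Theta-\Theta),
\end{equation}
and it suffices to prove that $b$ is a torsion point.

Take $K$, $V$ and $\psi$ as in Proposition~\ref{prop:trace}, with $K$ so large
that $A$, $\alpha$, $\Theta$, $b$ and the linear equivalence \eqref{eq:b} are
defined over $K$. From now on, we regard all of these as objects over $K$.
If $K$ is finite, then so is $A(K)$, and we are done. Otherwise, we fix $S$
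and $E$ as in \S\ref{subsection:heights}.
\end{step}

\begin{step} \label{step:model}
We extend the trace map to a model. Let $H$, $D_n$ and $W_n$ be as in
Lemma~\ref{lem:surjective}. Choose a basis $\beta_1,\ldots,\beta_s$ of $K$
over its subfield $K^q$ of $q$-th powers, and define
$\psi_j:F^e_*\mathcal O_V(-M)\to\mathcal O_V$ by
$\psi_j(u):=\psi(\beta_ju)$. For $\gamma_{ij}\in K$, we have
$\psi(\sum\gamma_{ij}^q\beta_ju_i)=\sum\gamma_{ij}\psi_j(u_i)$.
Hence Lemma~\ref{lem:surjective}~(1) gives the following, where spans are
taken over $K$:
\begin{equation} \label{eq:span}
\text{if the $u_i$ span $H^0(V,qD_n-M)$, then the $\psi_j(u_i)$ span $W_n$.}
\end{equation}

Let $Y$ be a model of $V$ to which $H$ and $M$ extend as Cartier divisors.
We denote the extensions by the same letters. Apply Lemma~\ref{lem:extend} to
the sheaf $\mathcal Hom(F^e_*\mathcal O_Y(-M),\mathcal O_Y)$ and to its
sections $\psi_j$ over $V$. After multiplication by an element of $K^\times$,
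which does not affect \eqref{eq:span}, the $\psi_j$ extend to morphisms
$F^e_*\mathcal O_Y(-M)\to\mathcal O_Y(cE)$, or equivalently to morphisms
$F^e_*\mathcal O_Y(-M-qcE)\to\mathcal O_Y$. We replace the extension $M$ by
$M+qcE$, which changes nothing on $V$. Then, for every Cartier divisor $D$ on
$Y$,
\begin{equation} \label{eq:regular}
\psi_j\bigl(H^0(Y,qD-M)\bigr)\subseteq H^0(Y,D).
\end{equation}
We write $D_n=H+nM$ on $Y$ as well.
\end{step}

\begin{step} \label{step:linear}
We bound the poles needed to span $W_n$. Let $a_n$ be the least integer
$a\ge0$ such that $H^0(Y,D_n+aE)$ spans $W_n$ over $K$. It exists by
Lemma~\ref{lem:extend}, and every $a\ge a_n$ has the same property because $E$
is effective. We claim that
\begin{equation} \label{eq:recursion}
a_n<a_{n-1}+q.
\end{equation}
Suppose instead that $a:=a_n$ satisfies $a-q\ge a_{n-1}$. Consider all
products $u=v_1\cdots v_{q-1}w$ with
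$$
v_1,\ldots,v_{q-1}\in H^0(Y,D_n+aE)
\quad\text{and}\quad
w\in H^0(Y,D_{n-1}+(a-q)E).
$$
These two spaces span $W_n$ and $W_{n-1}$, respectively, so the products $u$
span $H^0(V,qD_n-M)$ by Lemma~\ref{lem:surjective}~(2). By \eqref{eq:span},
the elements $\psi_j(u)$ span $W_n$. On the other hand, each $u$ is a global
section on $Y$ of
$$
(q-1)(D_n+aE)+D_{n-1}+(a-q)E=q\bigl(D_n+(a-1)E\bigr)-M,
$$
so $\psi_j(u)\in H^0(Y,D_n+(a-1)E)$ by \eqref{eq:regular}. As $a-1\ge0$, this
contradicts the minimality of $a_n$, and \eqref{eq:recursion} follows.
\end{step}

\begin{step} \label{step:bound}
We deduce that $h_M$ is bounded below. Let $x\in V(\overline K)$ and $n>0$.
By \eqref{eq:recursion}, the space $H^0(Y,D_n+(a_0+nq)E)$ spans $W_n$.
By Lemma~\ref{lem:surjective}~(3), it therefore contains a section that does
not vanish at $x$, so \eqref{eq:positive} yields
$$
h_H(x)+n\,h_M(x)+(a_0+nq)\delta\ge0.
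$$
Dividing by $n$ and letting $n\to\infty$, we obtain $h_M(x)\ge-q\delta$.
\end{step}

\begin{step} \label{step:torsion}
We conclude that $b$ is torsion. By \eqref{eq:b} and
Theorem~\ref{thm:height}~(1) and~(2), as $x$ ranges over $V(\overline K)$ we
have
\begin{align*}
r\,h_M(x)
&=\langle\alpha(x)+b,\alpha(x)+b\rangle-\langle\alpha(x),\alpha(x)\rangle+O(1)\\
&=2\langle\alpha(x),b\rangle+O(1).
\end{align*}
By Step~\ref{step:bound}, the homomorphism
$\langle\,\cdot\,,b\rangle:A(\overline K)\to\mathbb R$ is thus bounded below
on $\alpha(V(\overline K))$. By \eqref{eq:sum}, the sum morphism from the
$l$-fold product of $V$ to $A$ is surjective, so every point of
$A(\overline K)$ is a sum of $l$ points of $\alpha(V(\overline K))$.
Hence $\langle\,\cdot\,,b\rangle$ is bounded below on the whole group
$A(\overline K)$, which forces it to be zero. In particular
$\langle b,b\rangle=0$, and $b$ is torsion by Theorem~\ref{thm:height}~(3).
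By Step~\ref{step:field}, $K_X+\Delta\sim_{\mathbb Q}0$. \qedhere
\end{step}
\end{proof}

\end{document}
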